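\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\def\D{{\mathbb D}} \def\T{{\mathbb T}}
\def\E{{\mathbb E}} \def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\a{\alpha} \def\d{\delta} \def\la{\lambda} \def\z{\zeta}
\def\hn{\widehat\nu}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}

\begin{document}
\title[Derivative of a Blaschke product and radial weights]{On the moduli of zeros of Blaschke products with derivatives in Bergman spaces with radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p<\infty$ and every radial weight $w$, we characterize the sequences $(r_n)$ such that all Blaschke products whose zeros have moduli $r_n$ have their derivative in the Bergman space $L^p_a(w)$. The criterion comes from a two-sided estimate with constants depending only on $p$. It determines the weights for which an inequality of Aleman and Vukoti\'c holds, and it shows that the logarithm in Rudin's condition for $B'\in L^1_a$ can be replaced by $\sqrt{\log\cdot\log\log}$, which is best possible.
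\end{abstract}
\maketitle

\section*{Introduction}
Let $B$ be a Blaschke product in the unit disk $\D$ with zeros $z_n$, ordered so that the numbers $\d_n=1-|z_n|$ do not increase. A classical question asks how fast $\d_n$ must tend to zero in order to guarantee that $B'$ lies in a given Bergman space. By a \textit{radial weight} we mean any integrable function $w\ge0$ on $\D$ with $w(z)=w(|z|)$. The space $L^p_a(w)$ consists of the analytic functions with
\[
 \|f\|_{p,w}^p=\int_\D|f|^pw\,dA<\infty ,
\]
where $dA$ is normalized area. We write $L^{p,\a}_a$ when $w=(1-|z|)^\a$, $\a>-1$, and $L^p_a$ when $\a=0$.

Rudin \cite{R} showed that $B'$ need not belong to $L^1_a$; see \cite{Pi} and \cite{Pe} for explicit and for interpolating examples. It does belong to $L^1_a$ under the condition, also attributed to Rudin,
\begin{equation}\label{rudin}
 \sum_n\d_n\log\frac1{\d_n}<\infty .
\end{equation}
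Kim \cite{Ki} proved that $\sum\d_n^{\a+2-p}<\infty$ implies $B'\in L^{p,\a}_a$ in the range $p-2<\a<\min(p-1,2p-2)$. For normal weights whose indices lie in this range, the main theorem of Aleman and Vukoti\'c \cite[Theorem 2]{AV} gives an inequality equivalent to
\begin{equation}\label{AV}
 \|B'\|_{p,w}^p\le C\sum_n\d_n^{1-p}\int_{|z|\ge|z_n|}w\,dA ,
\end{equation}
together with a converse for separated zeros. At the upper endpoint of the range they obtain \eqref{AV} with an extra factor $\log(1/\d_n)$, under an additional hypothesis on $w$. P\'erez-Gonz\'alez, R\"atty\"a and Reijonen \cite{PRR} extended \eqref{AV} and its converse to doubling weights, again for $p>1/2$ and under conditions which play the role of the index restrictions. Further developments can be found in \cite{Re}, \cite{RS} and \cite{Pr}. In a related direction, Baranov and Kayumov \cite{BK} proved that the largest $L^1_a$ norm of $B'$ among products of degree $N$ is of order $\sqrt{\log N}$, with an analogue for $L_a^{p,p-1}$, $1<p<2$.

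Here we replace these sufficient conditions by one which is necessary and sufficient, with no restriction on $p$ or on the radial weight. For example, every Blaschke product with given $\d_n$ has its derivative in $L^1_a$ if and only if
\begin{equation}\label{loglog}
 \sum_n\d_n\sqrt{\log\frac1{\d_n}\,\log\log\frac1{\d_n}}<\infty .
\end{equation}
(In such conditions finitely many terms are disregarded.) Our results settle what can be deduced from the moduli of the zeros. They do not characterize the individual products with $B'\in L^p_a(w)$, a property which also depends on the arguments.

Section~\ref{sec-radial} introduces the quantities which appear in the criterion and contains the estimates from above.

Section~\ref{sec-random} provides the tools for the estimates from below. The arguments of the zeros are chosen at random, in the principal case according to a Riesz product.

In Section~\ref{sec-main} we prove the two-sided estimate, Theorem~\ref{main}, and deduce a description of the weights for which \eqref{AV} holds.

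Section~\ref{sec-standard} makes the criterion explicit for all standard weights and ends with some remarks.

\section{Radial weights}\label{sec-radial}
Let $\sigma$ be normalized arc length on the unit circle $\T$, and put $M_p^p(r,f)=\int_\T|f(r\z)|^pd\sigma(\z)$. For a finite positive Borel measure $\nu$ on $(0,1]$ let
\[
 \|f\|_{p,\nu}^p=\int M_p^p(1-t,f)\,d\nu(t),\qquad \hn(t)=\nu((0,t]).
\]
The choice $d\nu=2(1-t)w(1-t)\,dt$ gives $\|f\|_{p,w}$, and we work with an arbitrary $\nu$. Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $p$.

Fix a finite or infinite summable sequence $1\ge\d_1\ge\d_2\ge\dots>0$, and put $a_n=1-\d_n$ and $b_n(z)=(a_n-z)/(1-a_nz)$. A \textit{product over} a set $G$ of indices is a function
\[
 f(z)=\prod_{n\in G}b_n(\la_nz),\qquad\la_n\in\T .
\]
The \textit{mass} of $G$ is $m(G)=\sum_{n\in G}\d_n$; note that $f(0)\ge1-m(G)$. We wish to estimate
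\[
 \M=\sup\|B'\|_{p,\nu}^p ,
\]
where $B$ runs through the products over the set of all indices.

\begin{lem}\label{baire}
We have $\M<\infty$ if and only if $\|B'\|_{p,\nu}<\infty$ for every such $B$. This property is unaffected by deleting finitely many $\d_n$.
\end{lem}
\begin{proof}
Write $B=gf$, where $g$ consists of the first $N$ factors. Uniformly in $(\la_n)$, the function $g'$ is bounded and $|g|\ge1/2$ near $\T$. Hence $|B'|\le|f'|+C$ and $|f'|\le2|B'|+C$ in $\D$, with $C$ independent of $(\la_n)$. This gives the second assertion.

By Fatou's lemma, $\|B'\|_{p,\nu}$ is lower semicontinuous on the compact space of all sequences $(\la_n)$. If it is finite everywhere, then by Baire's theorem it is bounded on a nonempty open set, hence on a set obtained by fixing $\la_1,\dots,\la_N$ for some $N$. The two inequalities above now give $\M<\infty$.
\end{proof}

Thus there is no loss in assuming, as we mostly will, that
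\begin{equation}\label{norm}
 \sum_n\d_n\le\tfrac12 .
\end{equation}
This implies $n\d_n\le1/2$. For $j\ge0$ let
\[
 I_j=(2^{-j-1},2^{-j}],\qquad W_j=2^{jp}\nu(I_j),\qquad N_j=\#\{n:\d_n\in I_j\}.
\]
At the scale $2^{-j}$ we divide the indices into a \textit{tail} $Z_j$ and its complement, the \textit{head}, where
\[
 Z_j=\{n:\d_n\le2^{-j}\}\quad(p\ge1),\qquad Z_j=\{n:n>2^j\}\quad(p<1).
\]
Put $\tau_j=m(Z_j)$, and group the scales into the finite, possibly empty, intervals of integers
\[
 J_0=\{j:\tau_j>1/2\},\qquad J_k=\{j:\tau_j\in I_k\}\quad(k\ge1).
\]
Under \eqref{norm}, $J_0$ is empty. Let $q=2/(2-p)$ if $p<2$ and $q=\infty$ if $p\ge2$. The contribution of the tails will be $T=\sum_kT_k$, where
\[
 T_k=\begin{cases}
 2^{-kp}\|W\|_{\ell^q(J_k)},&p<1,\\[4pt]
 2^{-k}\max\Big\{\sum\limits_{j\in J_k}W_jx_j:\ 0\le x_j\le1,\ \sum x_j^2\le k\Big\},&p=1,\\[4pt]
 2^{-k}\|W\|_{\ell^q(J_k\cap[k,\infty))}+2^{-kp}\sum\limits_{j\in J_k,\,j<k}2^{j(p-1)}W_j,&p>1.
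 \end{cases}
\]
The contribution of the heads will be
\[
 H=\begin{cases}
 \sum\limits_{j:\,N_j>0}N_j\sup\big\{t^{1-p}\,\hn(t):\ 2^{-j}/N_j\le t\le2^{-j}\big\},&p\ge1,\\[4pt]
 \sum\limits_{j}\nu(I_j)\,h_j,&p<1,
 \end{cases}
\]
where, with $S_j=\sum_{n\le2^j}\sqrt{\d_n}$,
\[
 h_j=\begin{cases}
 S_j^{2p},&p<1/2,\\[2pt]
 \sum\limits_{n\le2^j}\sqrt{\d_n}\,\log\Big(2+\dfrac{\sqrt{\d_n}}{S_j(\d_n+2^{-j})}\Big),&p=1/2,\\[6pt]
 \sum\limits_{n\le2^j}\d_n^p(\d_n+2^{-j})^{1-2p},&1/2<p<1.
 \end{cases}
\]

The tails are controlled by the following estimates of Littlewood--Paley type, obtained by the classical device of applying Green's formula to a convex function of a harmonic function. Part (ii) is an analytic counterpart of the bounds of Mertens and Zamir \cite{MZ} and Neyman \cite{Ne} for the variation of a martingale, and the use of entropy is borrowed from the latter.

\begin{prop}\label{tail}
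Let $0<m\le1$, and let $f$ be analytic in $\D$ with $|f|\le1$ and $f(0)\ge1-m$. Put $D_j=2^{-jp}M_p^p(1-2^{-j-1},f')$, $j\ge0$.
\begin{enumerate}
\item[(i)] If $p<1$, then $\|D\|_{\ell^{2/p}}\lesssim m^p$.
\item[(ii)] If $p=1$, then $\|D\|_{\ell^2}\lesssim m\sqrt{\log(3/m)}$ and $D_j\lesssim m$.
\item[(iii)] If $p>1$, then $\|D\|_{\ell^{\max(2/p,1)}}\lesssim m$ and $D_j\lesssim m^p2^{j(p-1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
The harmonic function $u=m+f(0)-\operatorname{Re}f$ satisfies $0<u\le3$, $u(0)=m$ and $|\nabla u|=|f'|$. Harnack's inequalities $(1-|z|)|\nabla u|\le2u$ and $u\le2m/(1-|z|)$ give the bounds for the individual $D_j$.

Let $p\le2$. Put $\phi(x)=x^p/(p(p-1))$ if $p\ne1$, $\phi(x)=x\log x$ if $p=1$, and let $U(r)$ be the mean of $\Delta\phi(u)=u^{p-2}|f'|^2$ over $|z|=r$. For $\rho<1$,
\[
 \int_0^\rho U(r)\,r\log\frac\rho r\,dr=\int_\T\phi(u(\rho\z))\,d\sigma(\z)-\phi(m)\lesssim A,
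\]
where $A=m^p$, $m\log(3/m)$, $m$ in the three respective cases. By H\"older's inequality,
\[
 M_p^2(r,f')\le U(r)\,M_p^{2-p}(r,u),\qquad\text{and}\qquad M_p^p(r,u)\lesssim m^{\min(p,1)} .
\]
Since $M_p(r,f')$ increases with $r$, we obtain
\[
 \sum_jD_j^{2/p}\lesssim\int_{1/2}^1(1-r)M_p^2(r,f')\,dr\lesssim A\,m^{(2-p)\min(1,1/p)},
\]
which is the assertion. The case $p>2$ follows from the case $p=2$ because $(1-|z|)|f'(z)|\le1$.
\end{proof}

We turn to the heads. For $p<1$ we will use the elementary relation
\begin{equation}\label{single}
 |b_n'((1-t)e^{i\theta})|\asymp\frac{\d_n}{(\d_n+t+|\theta|)^2},\qquad|\theta|\le\pi,
\end{equation}
and the numbers $\ell_{n,j}=\d_n+2^{-j}+\sqrt{\d_n}/S_j$, $n\le2^j$. Under \eqref{norm} they satisfy $\sum_{n\le2^j}\ell_{n,j}\le3$ and $\ell_{n,j}\le3/n$.

\begin{lem}\label{hj}
If $p<1$ and \eqref{norm} holds, then
\[
 h_j\asymp\sum_{n\le2^j}\int_0^{\ell_{n,j}}\frac{\d_n^p\,d\theta}{(\d_n+2^{-j}+\theta)^{2p}}\gtrsim S_j^{2p}.
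\]
\end{lem}
\begin{proof}
The numbers $v_n=\sqrt{\d_n}/\ell_{n,j}$ satisfy $v_n\le S_j$ and $\sum\ell_{n,j}v_n=S_j$. Hence those $\ell_{n,j}$ for which $v_n\ge S_j/6$ have sum at least $1/2$, and so $\sum\ell_{n,j}v_n^{2p}\asymp S_j^{2p}$. The $n$-th integral is at least $4^{-p}\ell_{n,j}v_n^{2p}$, and for $p<1/2$ it is also $\lesssim\ell_{n,j}v_n^{2p}$. For $p\ge1/2$ the comparison with $h_j$ follows by evaluating the integrals.
\end{proof}

For $p\ge1$ we compare the Schwarz--Pick quotient with the derivative on the boundary, an idea familiar from the work of Ahern \cite{A} and Dyn'kin \cite{Dy}.

\begin{prop}\label{head}
Assume \eqref{norm} if $p<1$. Fix $(\la_n)$, and for each $j$ let $g_j$ be the product of some of the factors $b_n(\la_nz)$, $n\notin Z_j$. Then
\[
 \sum_j\int_{I_j}M_p^p(1-t,g_j')\,d\nu(t)\lesssim H .
\]
\end{prop}
\begin{proof}
Let $z=(1-t)\z$ with $t\in I_j$, $\z\in\T$. If $p<1$, start from $|g_j'(z)|\le\sum_{n\le2^j}|b_n'(\la_nz)|$. To the terms with $|\arg\la_n\z|\le\ell_{n,j}$ apply the subadditivity of $x^p$, and to the sum of the others apply Jensen's inequality. By \eqref{single} and Lemma~\ref{hj},
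\[
 M_p^p(1-t,g_j')\lesssim h_j+\Big(\sum_{n\le2^j}\d_n/\ell_{n,j}\Big)^p\le h_j+S_j^{2p}\lesssim h_j .
\]

Now let $p\ge1$. Put $y_i=2^iN_i$, $Y_i=y_0+\dots+y_i$, $s_{-1}=0$ and
\[
 s_i(\z)=\frac14\sum_{\d_n>2^{-i-1}}\frac{1-a_n^2}{|1-a_n\la_n\z|^2}.
\]
Then $s_i\le Y_i$ and $\int(s_i-s_{i-1})\,d\sigma=N_i/4$. The Schwarz--Pick lemma and the inequalities $1-|g_j(z)|^2\le\sum_{n\notin Z_j}(1-|b_n(\la_nz)|^2)$ and $|1-a_n\la_n\z|\le2|1-a_n\la_nz|$ give
\[
 |g_j'(z)|^p\lesssim\min\big(1/t,s_j(\z)\big)^p=p\sum_{i\le j}\int_{s_{i-1}(\z)}^{s_i(\z)}s^{p-1}\mathbf 1_{\{t\le1/s\}}\,ds .
\]
Note that $i\le j$ means $t\le2^{-i}$. Integrating in $t$ and then in $\z$, we find that the sum in the statement is $\lesssim\sum_iN_i\Psi_i(Y_i)$, where
\[
 \Psi_i(y)=\sup_{0<s\le y}s^{p-1}\,\hn\big(\min(2^{-i},1/s)\big),\qquad\Psi_i(0)=0 .
\]
The expression under the supremum is nondecreasing for $s\le2^i$, so $H=\sum_lN_l\Psi_l(y_l)$. Also, $\Psi_i(cy)\le c^{p-1}\Psi_l(y)$ for $c\ge1$ and $l\le i$. For each $i$ there is $l\le i$ with $Y_i\le2(i-l+1)^2y_l$, and then
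\[
 N_i\Psi_i(Y_i)\le2^{-i}Y_i\Psi_i(Y_i)\lesssim2^{l-i}(i-l+1)^{2p}N_l\Psi_l(y_l).
\]
Summation over all pairs $l\le i$ completes the proof.
\end{proof}

\section{The use of random rotations}\label{sec-random}
To estimate $\M$ from below we construct products over small groups of indices and then combine them. The first result shows that their contributions add up. Applying Doob's inequality to a subharmonic power is a standard step in the theory of Hardy martingales; see \cite{Ga}.

\begin{prop}\label{super}
Assume \eqref{norm}. Let $f_1,f_2,\dots$ be products over pairwise disjoint sets, and let $E_k(t)\subset\T$ be the sections of Borel subsets of $(0,1]\times\T$ such that $\sum_k\sigma(E_k(t))\le1$ for all $t$. Then
\[
 \sum_k\int\!\!\int_{E_k(t)}|f_k'((1-t)\z)|^p\,d\sigma(\z)\,d\nu(t)\lesssim\M .
\]
\end{prop}
\begin{proof}
It suffices to treat $f_1,\dots,f_N$. Let $f_0$ be a product over the remaining indices, let $\xi_0,\dots,\xi_N$ be independent and uniformly distributed on $\T$, and put $\Pi_k(z)=\prod_{i\le k}f_i(\xi_iz)$. Fix $z=(1-t)\z$ and let
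\[
 X_k=|\Pi_k'(z)|\prod_{i>k}f_i(0),\qquad X=\max_{0\le k\le N}X_k .
\]
As a function of $\xi_k$, the number $\Pi_k'(z)$ extends analytically to $\overline\D$, with value $\Pi_{k-1}'(z)f_k(0)$ at the origin. Thus $(X_k^{p/2})$ is a submartingale, and Doob's $L^2$ inequality gives $\E X^p\le4\,\E|\Pi_N'(z)|^p$. By the product rule and \eqref{norm},
\[
 |\Pi_{k-1}(z)f_k'(\xi_kz)|\le|\Pi_k'(z)|+|\Pi_{k-1}'(z)|\le4X .
\]
Since $\E\,\Pi_{k-1}(z)\ge1/2$, we also have $\PP(|\Pi_{k-1}(z)|\ge1/4)\ge1/3$.

For $s>0$ consider the independent events
\[
 A_k=\{\xi_k\z\in E_k(t),\ |f_k'(\xi_kz)|>s\},
\]
whose probabilities have sum at most $1$. The events $A_k\setminus\bigcup_{i>k}A_i$ are disjoint, and the $k$-th one is independent of $\Pi_{k-1}$. Therefore
\[
 \PP(16X>s)\ge\frac13\,\PP\Big(\bigcup_kA_k\Big)\ge\frac16\sum_k\PP(A_k).
\]
Integrate this against $ps^{p-1}ds\,d\sigma(\z)\,d\nu(t)$ and use $\|\Pi_N'\|_{p,\nu}^p\le\M$.
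\end{proof}

We need two kinds of building blocks. In the first, all zeros lie on one radius. For $0<s\le1$ let $\Gamma_s=\{e^{i\theta}:\pi s/2\le\theta\le\pi s\}$, so that $\sigma(\Gamma_s)=s/4$.

\begin{lem}\label{cluster}
Let $f=\prod_{n\in G}b_n$ and $m=m(G)$. If $2\d_n\le s\le1$ for all $n\in G$, $0<t\le s$ and $mt\le s^2$, then $|f'((1-t)\z)|\gtrsim m/s^2$ for $\z\in\Gamma_s$.
\end{lem}
\begin{proof}
For $z=(1-t)\z$ we have $s\le|1-z|\le5s$. Hence both $(a_n-z)/(1-z)$ and $(1-a_nz)/(1-z)$ lie within distance $1/2$ of $1$. It follows that
\[
 \operatorname{Re}\Big(-(1-z)^2\frac{b_n'(z)}{b_n(z)}\Big)=\operatorname{Re}\frac{(1-a_n^2)(1-z)^2}{(a_n-z)(1-a_nz)}\ge\frac29\,\d_n ,
\]
so that $|f'(z)/f(z)|\gtrsim m/s^2$. It also follows that $|b_n(z)|\ge1/3$, whence $-\log|b_n(z)|\lesssim1-|b_n(z)|^2\lesssim\d_nt/s^2$ and $|f(z)|\gtrsim1$.
\end{proof}

The second kind has a large derivative at many scales at once.

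\begin{prop}\label{riesz}
Let $0\le d\le L$ be integers, let $G$ have mass $m\le1/2$, and suppose that $\d_n\le2^{-L}$ for $n\in G$. Let $x_d,\dots,x_L\in[0,1]$ satisfy
\[
 m\,2^d\exp\Big(2\sum x_j^2\Big)\le e^2 .
\]
If $p<1$, assume also that $d=0$, $\sum x_j^2\le1$, and $\d_n\le2^{-L}\min(1/2,8m)$ for $n\in G$. Then there is a random product $f$ over $G$ such that
\[
 \E\,M_p^p(1-2^{-j},f')\gtrsim2^{d(p-1)}(2^jmx_j)^p,\qquad d\le j\le L .
\]
\end{prop}
\begin{proof}
Raise $x_d$ and $x_L$ to $1$, and then replace $x_j$ by $\max_i2^{-|i-j|/2}x_i$. This enlarges the $x_j$, keeps them in $[0,1]$, and changes $\sum x_j^2$ to at most $3(\sum x_j^2+2)$. For the new sequence,
\[
 x_d=x_L=1,\quad x_i\le2^{|i-j|/2}x_j,\quad \Lambda^2:=2^d\exp\Big(\frac12\sum x_j^2\Big)\le\frac{e^5}m ,
\]
and $\Lambda\lesssim1$ if $p<1$. Fix $j\in[d,L]$ and put $r=1-2^{-j}$, $\rho=1-2^{-j-1}$. The construction will not depend on $j$.

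\textit{The density.} Let $K=\sum_{|l|<2^d}(1-2^{-d}|l|)e^{il\theta}$ be the Fej\'er kernel, so that $0\le K\le2^d$. Let $P=\{d,d+2,d+4,\dots\}\cap[d,L]$ and
\[
 R_i=\prod_{s\in P,\,s<i}(1+x_s\cos2^s\theta),\qquad\mu=KR_{L+1}.
\]
All frequencies of $R_i$ are multiples of $2^d$. Hence $\mu$ is an even probability density with nonnegative Fourier coefficients, and
\[
 \|KR_i\|_2^2\le2^d\int KR_i^2\,d\sigma=2^d\int R_i^2\,d\sigma\le\Lambda^2 .
\]
In the decomposition
\[
 \mu=KR_{d+2}+\sum_{i\in P,\,i>d}x_iKR_i\cos2^i\theta
\]
the first term has degree less than $2^{d+1}$, and the $i$-th term has its spectrum in $2^{i-1}<|l|<2^{i+1}$. The triangle inequality gives
\begin{equation}\label{spec}
 \Big(\sum_{l\ge1}l^2\widehat\mu(l)^2\rho^{2l-2}\Big)^{1/2}\lesssim\Lambda\sum_{i\in P}x_i2^i\exp(-2^{i-j-2})\lesssim\Lambda2^jx_j .
\end{equation}

\textit{The first moment.} Let the $\la_n$, $n\in G$, be independent with density $1-\varepsilon+\varepsilon\mu$, where $\varepsilon\in(0,1)$ is an absolute constant to be chosen, and let $f=\prod_Gb_n(\la_nz)$. Then $\E\,b_n(\la_nz)=a_n-\varepsilon g_n(z)$, where
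\[
 g_n(z)=(1-a_n^2)\sum_{l\ge1}a_n^{l-1}\widehat\mu(l)z^l .
\]
We have $M_2(r,g_n)\le2\d_n\Lambda$ and, by \eqref{spec}, $M_2(r,g_n')\lesssim\d_n\Lambda2^jx_j$. Put
\[
 F=\E f=\prod_{n\in G}(a_n-\varepsilon g_n),\qquad Q=\sum_{n\in G}g_n'\prod_{k\in G\setminus\{n\}}a_k .
\]
All factors of $F$ have modulus at most $1$, so $|F'+\varepsilon Q|\le\varepsilon^2\sum|g_n'|\sum|g_k|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{error}
 M_1(r,F'+\varepsilon Q)\lesssim\varepsilon^2m^2\Lambda^22^jx_j\lesssim\varepsilon^22^jmx_j .
\end{equation}
Choose $i\in P\cap\{j-1,j\}$ and let $\chi=2^{-d}K$. The Taylor coefficients $\widehat Q$ of $Q$ are nonnegative. If $s=2^i+l$ with $0\le l<2^d$, then $2^{j-1}\le s<2^{j+1}$, $(a_nr)^{s-1}\gtrsim1$ and $\widehat\mu(s)\ge\frac12x_i\widehat K(l)$. Thus $\widehat Q(s-1)r^{s-1}\gtrsim2^jmx_j\widehat K(l)$, and
\begin{align*}
 \int|Q(r\z)|\chi(\z)\,d\sigma&\ge\int Q(r\z)\,\z^{1-2^i}\chi(\z)\,d\sigma\\
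 &\gtrsim2^jmx_j\,2^{-d}\sum_{0\le l<2^d}\widehat K(l)^2\gtrsim2^jmx_j .
\end{align*}
The constants here and in \eqref{error} are absolute. For a small absolute $\varepsilon$ we conclude that
\begin{equation}\label{first}
 \E\int|f'(r\z)|\chi(\z)\,d\sigma\ge\int|F'(r\z)|\chi(\z)\,d\sigma\gtrsim2^jmx_j .
\end{equation}
Since $0\le\chi\le1$ and $\int\chi\,d\sigma=2^{-d}$, H\"older's inequality finishes the proof for $p\ge1$.

\textit{The second moment.} Let $p<1$. Then $\chi=1$ and $r/a_n\le\rho$. On $|z|=r$,
\[
 \frac{f'(z)}{f(z)}=-\sum_{l\ge1}z^{l-1}\sum_{n\in G}(a_n^{-l}-a_n^l)\la_n^l,\qquad(a_n^{-l}-a_n^l)r^{l-1}\le4l\d_n\rho^{l-1}.
\]
Using $|f|\le1$, Parseval's identity, independence and \eqref{spec}, we get
\begin{align*}
 \E\,M_2^2(r,f')&\lesssim\sum_{l\ge1}l^2\rho^{2l-2}\Big(m^2\widehat\mu(l)^2+\sum_{n\in G}\d_n^2\Big)\\
 &\lesssim(2^jmx_j)^2+m^22^{3j-L}\lesssim(2^jmx_j)^2 ,
\end{align*}
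because $x_j^2\ge2^{j-L}$. On the product of the probability space and $\T$ we have $\|\cdot\|_1^{2-p}\le\|\cdot\|_p^{p}\,\|\cdot\|_2^{2-2p}$. Together with \eqref{first}, this gives the result.
\end{proof}

\section{Main results}\label{sec-main}
Recall that $H$ and $T$, defined in Section~\ref{sec-radial}, involve only $p$, the weight, and the moduli of the zeros.

\begin{thm}\label{main}
Let $0<p<\infty$, let $\nu$ be a finite positive Borel measure on $(0,1]$, and assume \eqref{norm}. Then
\[
 \sup\big\{\|B'\|_{p,\nu}^p:\ B\text{ a Blaschke product with }1-|z_n|=\d_n\big\}\asymp H+T ,
\]
with constants depending only on $p$. In particular, for any radial weight $w$, all these Blaschke products have their derivative in $L^p_a(w)$ if and only if $H+T<\infty$. For $p>1$ the estimate from above holds without \eqref{norm}.
\end{thm}
\begin{proof}
By Lemma~\ref{baire}, only the estimates require proof.

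\textit{The estimate $\M\lesssim H+T$.} Fix $B$. For nonempty $J_k$ let $f_k$ be the subproduct of $B$ over $Z_{\min J_k}$, so that $f_k(0)\ge1-2^{-k}$. For $j\in J_k$ put $g_j=B/f_k$, and if $\tau_j=0$ put $g_j=B$. In both cases $g_j$ contains no factor with index in $Z_j$. For $j\in J_k$ we have $|B'|\le|g_j'|+|f_k'|$, so Proposition~\ref{head} gives
\[
 \|B'\|_{p,\nu}^p\lesssim H+\sum_k\sum_{j\in J_k}W_j\,2^{-jp}M_p^p(1-2^{-j-1},f_k').
\]
Apply Proposition~\ref{tail} with $m=2^{-k}$, and note that $q$ is conjugate to $\max(2/p,1)$. It follows that the inner sum is $\lesssim T_k$. For $p>1$ we have not used \eqref{norm}.

\textit{The estimate $H\lesssim\M$.} If $p<1$, apply Proposition~\ref{super} with $f_n=b_n$. For $t\in I_j$ take $E_n(t)=\{e^{i\theta}:0\le\theta\le\ell_{n,j}\}$ if $n\le2^j$, and $E_n(t)=\emptyset$ otherwise. The claim follows from \eqref{single} and Lemma~\ref{hj}.

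Let $p\ge1$. For each $j$ with $N_j>0$ (so $j\ge1$) choose any $t_j\in[2^{-j}/N_j,2^{-j}]$, and put $l=\lfloor2^{-j}/t_j\rfloor\in[1,N_j]$. From the indices with $\d_n\in I_j$ form $\lfloor N_j/l\rfloor\ge2^{j-1}t_jN_j$ disjoint groups of $l$ elements. By Lemma~\ref{cluster} with $s=2^{1-j}$, each group carries a product $f$ with
\[
 |f'((1-t)\z)|\gtrsim2^jl\gtrsim1/t_j,\qquad t\le t_j,\quad\z\in\Gamma_s .
\]
Attach to this group the set $E(t)=\Gamma_s$ for $t\le t_j$, and $E(t)=\emptyset$ for $t>t_j$. The measures of all these sets have sum at most $\sum_j2^{-j-1}N_j\le1$. Proposition~\ref{super} gives $\sum_jN_jt_j^{1-p}\,\hn(t_j)\lesssim\M$, and we take the supremum over the $t_j$.

\textit{The estimate $T\lesssim\M$.} For nonempty $J_k$ let $j_k=\max J_k$, let $i_k$ be the least index with $\tau_{i_k}\le2^{-k-2}$, and put
\begin{equation}\label{groups}
 G_k=Z_{j_k}\setminus Z_{i_k}.
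\end{equation}
Then $2^{-k-2}<m(G_k)\le2^{-k}$, and $G_k\cap G_{k'}=\emptyset$ if $k'\ge k+2$. Call $k$ \textit{good} if some product $f_k$ over $G_k$ satisfies
\begin{equation}\label{good}
 \sum_{j\in J_k}\int_{I_j}M_p^p(1-t,f_k')\,d\nu(t)\ge c\,T_k ,
\end{equation}
where $c>0$ is a sufficiently small constant depending on $p$. Apply Proposition~\ref{super} to the even and to the odd good $k$, with $E_k(t)=\T$ for $t\in\bigcup_{j\in J_k}I_j$ and $E_k(t)=\emptyset$ otherwise. This shows that the sum of $T_k$ over the good $k$ is $\lesssim\M$.

Whenever Proposition~\ref{riesz} applies to $G=G_k$ and $L=j_k$, the monotonicity of the integral means shows that, for some realization of the random product, the left side of \eqref{good} is
\begin{equation}\label{gain}
 \gtrsim2^{d(p-1)}2^{-kp}\sum_{j\in J_k,\,j\ge d}W_jx_j^p .
\end{equation}
We always take $x_j=0$ for $j\notin J_k$, and we use that $\|W\|_{\ell^q}$, over a finite set, is the maximum of $\sum W_jx_j^p$ subject to $x_j\ge0$, $\sum x_j^2\le1$.

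If $p=1$, take $d=0$, and let $x$ be one half of a maximizing sequence in the definition of $T_k$. This is admissible since $2^{-k}e^{k/2}\le1$. By \eqref{gain}, $k$ is good.

If $p>1$, the first term of $T_k$ vanishes unless $j_k\ge k$, and in that case it is obtained from \eqref{gain} with $d=k$ and $\sum x_j^2\le1$. For the second term take $f=\prod_{G_k}b_n$. If $j<k$ and $t\in I_j$, Lemma~\ref{cluster} with $s=2^{-j}$ gives $M_p^p(1-t,f')\gtrsim2^{-kp}2^{j(2p-1)}$. The better of these two products shows that $k$ is good.

Finally, let $p<1$ and $L=j_k$. For $n\in G_k$ we have $\d_n\le\d_{2^L}\le2^{-L-1}$. If $\d_{2^L}\le2^{1-k-L}$, then Proposition~\ref{riesz} applies with $d=0$, and $k$ is good. Otherwise either $L=0$ or $\tau_{L-1}\ge2^{L-1}\d_{2^L}>2^{-k}$, so that $J_k=\{L\}$. Moreover $S_L^2\ge4^L\d_{2^L}\ge2^{L-k}$, and Lemma~\ref{hj} gives
\[
 T_k=2^{(L-k)p}\nu(I_L)\lesssim\nu(I_L)h_L .
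\]
The sum of these remaining $T_k$ is therefore $\lesssim H\lesssim\M$.
\end{proof}

We can now determine when \eqref{AV} is valid. In the present notation it reads
\begin{equation}\label{AV2}
 \|B'\|_{p,\nu}^p\le C\sum_n\d_n^{1-p}\,\hn(\d_n).
\end{equation}
For $p\le1$, subadditivity shows that \eqref{AV2} holds for all $B$ as soon as it holds for single factors. For $p>1$ the answer is as follows.

\begin{thm}\label{class}
Let $p>1$ and $V(t)=\|W\|_{\ell^q(\{j:\,2^{-j}\ge t\})}$. Then \eqref{AV2} holds for all Blaschke products, with a fixed constant, if and only if there is $C'$ such that
\[
 t^{1-p}\,\hn(t)\le C's^{1-p}\,\hn(s)\quad\text{and}\quad V(t)\le C't^{-p}\,\hn(t),\qquad0<t\le s\le1 .
\]
\end{thm}
\begin{proof}
Here the implied constants may depend on $C$ or $C'$. Assume the two conditions. The second gives $\hn(2^{-j})\lesssim\hn(t)$ for $t\in I_j$, and so the first gives $H\lesssim\sum\d_n^{1-p}\,\hn(\d_n)$. Even without \eqref{norm}, the sets \eqref{groups} satisfy $m(G_k)>2^{-k-2}$, and each index lies in at most two of them. Since
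\[
 T_k\lesssim2^{-k}V(2^{-j_k})\le4\sum_{n\in G_k}\d_nV(\d_n)\lesssim\sum_{n\in G_k}\d_n^{1-p}\,\hn(\d_n),
\]
\eqref{AV2} follows from Theorem~\ref{main}.

Conversely, assume \eqref{AV2}. By the monotonicity of $\hn$ and $V$ it suffices to consider $t\le s\le1/2$. Let $B$ have a single zero, of multiplicity $N=\lfloor s/t\rfloor$, at $1-s$. Lemma~\ref{cluster}, with $2s$ in place of $s$, gives
\[
 \|B'\|_{p,\nu}^p\gtrsim s\,t^{-p}\,\hn(t)\ge Nt^{1-p}\,\hn(t),
\]
and the first condition follows. Next apply Theorem~\ref{main} to $\lfloor1/(2t)\rfloor$ numbers $\d_n=t$. Then $J_1=\{j:2^{-j}\ge t\}$, so $V(t)\lesssim T_1\lesssim\M\lesssim t^{-p}\,\hn(t)$.
\end{proof}

\section{Standard weights}\label{sec-standard}
Parts (i) and (ii) of the next theorem are known (see \cite{Ki}, \cite{AV} and \cite{Pr}) and are included to complete the list. Parts (iii) and (v) give the optimal conditions in the limit cases of \cite{AV}, while (iv) and the case $p<1$ of (v) lie outside the range treated there.

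\begin{thm}\label{standard}
Let $0<p<\infty$ and $\a>-1$, and let $(\d_n)$ be infinite, nonincreasing and summable. Consider the property that $B'\in L^{p,\a}_a$ for every Blaschke product with $1-|z_n|=\d_n$.
\begin{enumerate}
\item[(i)] It always holds if $\a>p-1$, or if $\a=p-1$ and $p\ge2$. It never holds if $\a\le p-2$.
\item[(ii)] If $p-2<\a<\min(p-1,2p-2)$, it is equivalent to $\sum\d_n^{\a+2-p}<\infty$.
\item[(iii)] If $p<1$ and $\a=2p-2$, it is equivalent to $\sum\d_n^p\log\frac1{n\d_n}<\infty$.
\item[(iv)] If $2p-2<\a<p-1$, it is equivalent to $\sum n^{2p-2-\a}\d_n^p<\infty$.
\item[(v)] If $\a=p-1$, it is equivalent to \eqref{loglog} when $p=1$, and to
\begin{align*}
 &\sum_n\d_n\Big(\log\frac1{\d_n}\Big)^{1-p/2}<\infty&&\text{when }1<p<2,\\
 &\sum_{j\ge1}j^{-p/2}\Big(\sum_{n>2^j}\d_n\Big)^p<\infty&&\text{when }0<p<1 .
\end{align*}
\end{enumerate}
\end{thm}
\begin{proof}
None of the conditions is affected by deleting finitely many terms, so we assume \eqref{norm}. Constants may now depend on $\a$. With $\gamma=p-1-\a$ we have $W_j\asymp2^{j\gamma}$ and $t^{1-p}\,\hn(t)\asymp t^{1-\gamma}$. The case $\gamma<0$ follows from the Schwarz--Pick lemma, so let $\gamma\ge0$.

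We first compute $H$. If $p\ge1$, then $H\asymp\sum\d_n^{1-\gamma}$ for $\gamma<1$, and $H=\infty$ for $\gamma\ge1$. If $p<1$ and $\a\le2p-2$, then $p>1/2$ and
\[
 H\asymp\sum_n\d_n^p\int_0^{1/n}t^\a(\d_n+t)^{1-2p}\,dt ,
\]
which is comparable to the sum in (ii) or (iii), respectively. Put $u_j=2^j\d_{2^j}$. For every $p<1$, Lemma~\ref{hj} and $S_j^2\ge2^ju_j$ give
\begin{equation}\label{Hlow}
 H\gtrsim\sum_j2^{j\gamma}u_j^p\asymp\sum_nn^{2p-2-\a}\d_n^p .
\end{equation}
For $\a>2p-2$ the reverse inequality holds as well, since by the same lemma
\[
 H\lesssim\sum_n\d_n^p\int_0^{1/n}\!\!\int_0^{3/n}\frac{t^\a\,d\theta\,dt}{(t+\theta)^{2p}}\asymp\sum_nn^{2p-2-\a}\d_n^p .
\]

Next, $T\lesssim H$ whenever $\gamma>0$. Indeed, for $p\ge1$ we have $T\lesssim\sum_j2^{j\gamma}\tau_j\asymp\sum\d_n^{1-\gamma}$. For $p<1$ we have $T\lesssim\sum_j2^{j\gamma}\tau_j^p$ and $\tau_j^p\le\sum_{i\ge j}u_i^p$, so \eqref{Hlow} applies. This settles all cases with $\gamma>0$.

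Let $\gamma=0$, and put $n_k=\#J_k$ and $L_k=n_1+\dots+n_k$. If $p\ge1$, then $H<\infty$. If $p<1$, then $H\asymp\sum u_j^p$ and $u_{j+1}\le2(\tau_j-\tau_{j+1})$, so that
\[
 \sum_{j\in J_k}u_{j+1}^p\lesssim2^{-kp}n_k^{1-p}\lesssim T_k .
\]
In either case the property is equivalent to $T<\infty$. For $p\ge2$ this always holds, as $T_k\lesssim2^{-k}$. For $p=1$ we have $T_k\asymp2^{-k}\min(n_k,\sqrt{kn_k})$. Since $\sum k2^{-k}<\infty$, we see that $T<\infty$ is equivalent to
\[
 \sum_k2^{-k\beta}n_k^{1-p/2}<\infty\quad(p<2,\ p\ne1),\qquad\sum_k2^{-k}\sqrt{kn_k}<\infty\quad(p=1),
\]
where $\beta=\min(p,1)$. By the subadditivity of $x^{1-p/2}$ and a change in the order of summation, $n_k$ may be replaced by $L_k$ in both series.

In the second series we may then replace $\sqrt{kL_k}$ by $\sqrt{L_k\log(2+L_k)}$. Indeed, the terms with $L_k\le2^k$ have a finite sum in both versions, and the convergence of either version forces $L_k\le4^k$ for large $k$.

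The condition has now become $\sum_k2^{-k\beta}\phi(L_k)<\infty$, where $\phi(x)=x^{1-p/2}$ for $p\ne1$ and $\phi(x)=\sqrt{x\log(2+x)}$ for $p=1$. Since $j<L_k$ exactly when $\tau_j>2^{-k-1}$,
\[
 \sum_k2^{-k\beta}\phi(L_k)\asymp\sum_{j\ge0}\big(\phi(j+1)-\phi(j)\big)\tau_j^\beta .
\]
For $p<1$ this gives the last condition in (v). For $p\ge1$ the right side equals $\sum_n\d_n\,\phi\big(1+\lfloor\log_2(1/\d_n)\rfloor\big)$, which gives the other two.
\end{proof}

We close with two remarks. First, since the constants in Theorem~\ref{main} do not depend on $\nu$, one may take a point mass and obtain the sharp growth of the integral means, a problem studied in \cite{FM}. For instance, if $p<1$ and \eqref{norm} holds, then
\[
 \sup_BM_p^p(1-2^{-j},B')\asymp h_j+\Big(2^j\sum_{n>2^j}\d_n\Big)^p .
\]

Second, the abstract of \cite{Da} announces a converse of Rudin's theorem. If this is read as the necessity of \eqref{rudin} for $B'\in L^1_a$, it is incompatible with Theorem~\ref{standard}. That \eqref{rudin} is not necessary can also be checked directly. In the product
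\[
 \prod_{j\ge1}\frac{c_j-z^{k_j}}{1-c_jz^{k_j}},\qquad c_j=1-2^{-j},\quad k_j=2^{2^j},
\]
the derivative of the $j$-th factor has $L^1_a$ norm $\lesssim j2^{-j}$, whereas the zeros of that factor contribute $\gtrsim2^{-j}\log k_j\gtrsim1$ to the sum \eqref{rudin}.

\end{document}
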